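\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mrst}{Main Result}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Wp{\mathcal W_p}
\newcommand\Wt{\mathcal W_2}
\newcommand\Wo{\mathcal W_1}
\newcommand\isom{\operatorname{Isom}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\id{\mathrm{id}}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}

\title{Isometries of Wasserstein spaces over arbitrary Banach spaces}
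\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geh\'er, Titkos and Virosztek found the isometries of the $p$-Wasserstein space over a separable Hilbert space. We solve the same problem for every real Banach space $X$ of dimension at least two and every $0<p<\infty$, with no assumption on the norm. If $p\neq2$, every isometry of $\Wp(X)$ is induced by an isometry of $X$. If $p=2$, the isometry group is $O(H)\rtimes\isom(X)$, where $H$ is the largest Hilbert $\ell_2$-summand of $X$. The case $p\le1$ follows from a rigidity theorem for general metric spaces, which also shows that $\Wo(M)$ is rigid for every complete connected Riemannian manifold $M$ of dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Each isometry $\psi$ of a metric space $X$ acts on the Wasserstein space $\Wp(X)$ by push-forward, and $\Wp(X)$ is called \emph{isometrically rigid} if it has no other isometries. Kloeckner \cite{K} discovered that $\Wt(\R^n)$ is not rigid, because every measure can be rotated about its own barycenter. Geh\'er, Titkos and Virosztek treated the other exponents on the line \cite{GTV1}, and then all separable Hilbert spaces $E$ of dimension at least two \cite{GTV2}. They proved that $\Wp(E)$ is rigid for $p\ne2$, and that Kloeckner's rotations account for all the additional isometries of $\Wt(E)$.

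For other norms and $p\geq1$ only special cases have been known. Balogh, Kiss, Titkos and Virosztek \cite{BKTV} proved rigidity over the plane with the maximum norm, and they raised the problem for general normed spaces \cite[Section 4]{BKTV}. Balogh, Str\"oher, Titkos and Virosztek \cite{BSTV2} proved rigidity over $\R^n$ with a sufficiently smooth norm when $p\neq2$, and over $\ell_q^n$ with $q>2$ when $p=2$. In the opposite direction, Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS} showed that a Hilbert factor destroys the rigidity of $\Wt$. Lenze \cite{L} showed that for Riemannian manifolds and $p=2$ a Euclidean factor is the only obstruction.

In this paper we settle the problem for Banach spaces. We allow
\begin{itemize}
\item[-] \emph{any norm, smooth or not, strictly convex or not,}
\item[-] \emph{any dimension from two upwards, finite or infinite,}
\item[-] \emph{any exponent $0<p<\infty$.}
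\end{itemize}
Every real Banach space splits as $X=H\oplus_2Z$, where $H$ is its largest Hilbert $\ell_2$-summand (see \cite{AG} and Lemma \ref{lem:H}). We call $H$ the \emph{Hilbert part} of $X$, and write $O(H)$ for its group of surjective linear isometries. For a bounded operator $A$ on $X$ and a measure $\mu$ with barycenter $m(\mu)$, put
\begin{equation}\label{eq:PhiA}
\Phi_A(\mu):=\big(x\mapsto m(\mu)+A(x-m(\mu))\big)_\#\mu .
\end{equation}

\begin{mrst}
\emph{Let $X$ and $Y$ be real Banach spaces with $\dim X\geq2$, let $0<p<\infty$, and let $\Phi\colon\Wp(X)\to\Wp(Y)$ be a surjective isometry.}
\begin{itemize}
\item[(a)] \emph{If $p\ne2$, then $\Phi=\psi_\#$ for a surjective affine isometry $\psi\colon X\to Y$.}
\item[(b)] \emph{If $p=2$ and $X=H\oplus_2Z$ as above, then
\[
\Phi=\psi_\#\circ\Phi_{R\oplus\id_Z}
\]
for a unique surjective affine isometry $\psi\colon X\to Y$ and a unique $R\in O(H)$. Conversely, every map of this form is a surjective isometry.}
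\end{itemize}
\end{mrst}

Thus $\Wp(X)$ determines $X$, and \emph{$\Wp(X)$ fails to be rigid exactly when $p=2$ and $H\neq\{0\}$}. By \cite{K,GTV1,GTV2} this criterion is also valid for $X=\R$. The line has to be excluded from (b), since $\Wt(\R)$ has further, exotic, isometries \cite{K}. For $p<1$, rigidity over separable spaces is already in \cite{GTV2}; the new range is $p\geq1$.

The proof in \cite{GTV2} for $p\geq1$, $p\neq2$, relies on the potential $x\mapsto\int\|x-y\|^p\dd\mu(y)$. For a general norm this function carries too little information: on $\ell_p^n$ it depends only on the one-dimensional marginals of $\mu$. We use two other methods.

Section \ref{s:p>1} deals with $p>1$. The overall plan is the one used by Lenze \cite{L} on manifolds: recognise finitely supported measures by means of two-sided geodesics, then lift $\Phi$ to the Cartesian powers of the base space. His tools, namely the dimension of tangent cones, non-branching of geodesics and Riemannian orbifolds, are not available here. Instead we introduce a metric invariant, the \emph{prolongation radius}, which is positive precisely on finitely supported measures. It gives a metric description of certain Banach space balls inside $\Wp(X)$, and Mankiewicz's theorem then makes the lifts affine.

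Section \ref{s:p=1} deals with $p\le1$. There we show that $\Phi$ preserves convex combinations of measures, and the linear structure of $X$ plays no role. Theorem \ref{thm:W1} gives rigidity of $\Wo(X)$ whenever a dense set of pairs of points can be completed to non-degenerate triangles. This extends \cite[Theorem 4.6]{GTV2}, where all triangles have to be non-degenerate. That theorem and the result on Carnot groups in \cite{BTV} use pairs of measures with a unique midpoint, and there are no such pairs over a geodesic space.

\medskip

We close the introduction with our conventions. From now on all isometries are surjective. For a complete metric space $(X,\rho)$, the space $\Wp(X)$ consists of the Borel probability measures that are concentrated on a separable set and have finite $p$-th moment. Its metric is
\[
d(\mu,\nu)=\Big(\inf\E\,\rho(\xi,\zeta)^p\Big)^{\min\{1/p,1\}},
\]
where the infimum runs over all \emph{couplings}, that is, pairs of random elements with laws $\xi\sim\mu$ and $\zeta\sim\nu$. Finitely many such measures live on a common Polish subspace, so the following standard facts apply \cite{V1,V2}. Optimal couplings exist and can be glued along a common marginal. Finitely supported measures are dense. On $\R$, monotone couplings are optimal for $p\geq1$. For $p=1$,
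\begin{equation}\label{eq:KR}
d(\mu,\nu)=\sup\Big\{\int f\dd(\mu-\nu)\colon f\text{ is $1$-Lipschitz}\Big\}.
\end{equation}
In a Banach space the barycenter $m(\mu)$ is a Bochner integral, and $\|m(\mu)-m(\nu)\|\le d(\mu,\nu)$ for $p\geq1$. We also need the following local form of the Mazur--Ulam theorem.

\begin{theorem}[Mankiewicz \cite{M}]\label{thm:M}
An isometry from a non-empty open connected subset of a real normed space $V$ onto an open subset of a real normed space $V'$ extends to an affine isometry of $V$ onto $V'$.
\end{theorem}

\section{The isometries of $\Wp(X)$ for $1<p<\infty$}\label{s:p>1}

Throughout this section $1<p<\infty$ and $X$ is a real Banach space. We shall use the following \emph{nearest point principle}: a coupling $(\xi,\zeta)$ of $\mu$ and $\nu$ is optimal if $\|\xi-\zeta\|=\dist(\zeta,\supp\mu)$ almost surely. Indeed, every coupling costs at least $\int\dist(\cdot,\supp\mu)^p\dd\nu$.

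\subsection{Prolongation of geodesics -- recognising finitely supported measures}

\begin{definition}[Prolongation radius]
We write $\nu\to\mu$ if $\nu\neq\mu$ and there is an $\eta\ne\mu$ in $\Wp(X)$ with $d(\nu,\eta)=d(\nu,\mu)+d(\mu,\eta)$. The \emph{prolongation radius} of $\mu$ is
\[
r(\mu):=\inf\{d(\mu,\nu)\colon\ \nu\to\mu\ \text{ and }\ \mu\not\to\nu\},\qquad \inf\emptyset:=\infty .
\]
\end{definition}

Isometries preserve both the relation $\to$ and the function $r$. The first lemma is the part of the usual interior regularity argument for geodesics (compare \cite[Section 3]{L}) that remains valid when geodesics branch.

\begin{lemma}\label{lem:speed}
Suppose that $\nu\to\mu$, that $(\zeta,\xi)$ is an optimal coupling of $\nu$ and $\mu$, and that $x$ is an atom of $\mu$. Then $\|\zeta-\xi\|$ is almost surely constant on the event $\{\xi=x\}$, and this constant is at most $\mu(\{x\})^{-1/p}d(\mu,\nu)$.
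\end{lemma}

\begin{proof}
Let $\eta$ be as in the definition. By gluing, choose $\chi\sim\eta$ such that $(\xi,\chi)$ is optimal and $\zeta,\chi$ are conditionally independent given $\xi$. With $U=\|\zeta-\xi\|$ and $V=\|\xi-\chi\|$ we have
\[
\|U\|_{L_p}+\|V\|_{L_p}=d(\nu,\eta)\le\|U+V\|_{L_p}.
\]
Neither $U$ nor $V$ is zero in $L_p$, so the equality case of Minkowski's inequality gives $V=cU$ with $c>0$. Conditionally on $\{\xi=x\}$, the variable $U$ is therefore independent of itself, hence constant. The bound follows from $\E U^p=d(\mu,\nu)^p$.
\end{proof}

For a finitely supported $\mu$, let $w(\mu)$ be the smallest mass of an atom, and let $s(\mu)$ be the smallest distance between two atoms. We put $s(\delta_x)=\infty$.

\begin{proposition}\label{prop:r}
Let $\mu\in\Wp(X)$.
\begin{itemize}
\item[(i)] If $\mu$ is finitely supported, then $r(\mu)\geq\frac14w(\mu)^{1/p}s(\mu)$.
\item[(ii)] If $x\neq y$ belong to $\supp\mu$, then $r(\mu)\le\|x-y\|$.
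\item[(iii)] If $r(\mu)>0$, then $\mu$ is finitely supported.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\nu\to\mu$ with $d(\mu,\nu)<\frac14w(\mu)^{1/p}s(\mu)$, and let $(\zeta,\xi)$ be an optimal coupling of $\nu$ and $\mu$. Lemma \ref{lem:speed} gives $\|\zeta-\xi\|<s(\mu)/4$. Hence $\xi$ is the point of $\supp\mu$ nearest to $2\zeta-\xi$, and the law $\eta$ of $2\zeta-\xi$ satisfies $d(\mu,\eta)=2d(\mu,\nu)$. Also $d(\nu,\eta)\le d(\mu,\nu)$, and equality holds by the triangle inequality. Thus $\mu\to\nu$.

(ii) We may assume that $x=0$. Fix $\eps>\|y\|$, let $\xi\sim\mu$, and put
\[
N=\|\xi\|,\qquad \xi_\pm=\xi\pm\min\{N,\eps\}\frac{\xi}{N},\qquad D=\|\min\{N,\eps\}\|_{L_p}\in(0,\eps],
\]
where $\xi_\pm=0$ if $\xi=0$. Let $\nu$ and $\eta$ be the laws of $\xi_-$ and $\xi_+$. Clearly $d(\nu,\mu)\le D$ and $d(\mu,\eta)\le D$. Both norms $\|\xi_\pm\|=N\pm\min\{N,\eps\}$ are non-decreasing functions of $N$, so their laws are at distance $2D$ in $\Wp(\R)$. The norm is $1$-Lipschitz, whence $d(\nu,\eta)\geq2D$. All three inequalities are therefore equalities. So $\nu\to\mu$, and $(\xi,\xi_-)$ is optimal.

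On the event $\{\xi_-=0\}=\{N\le\eps\}$ we have $\|\xi-\xi_-\|=N$. This is not almost surely constant there, because $0,y\in\supp\mu$. By Lemma \ref{lem:speed}, with the roles of $\mu$ and $\nu$ exchanged, $\mu\not\to\nu$. Hence $r(\mu)\le\eps$, and we let $\eps\downarrow\|y\|$.

(iii) We may assume that $\mu$ is not a Dirac measure. By (ii), $c:=r(\mu)$ is finite, and distinct points of $\supp\mu$ are at distance at least $c$. In particular they are all atoms. Fix $x\in\supp\mu$, and set $a=\mu(\{x\})$ and $S=\supp\mu\setminus\{x\}$. Take any $y\in S$ with $\|x-y\|^p<\dist(x,S)^p+c^p$. For small $t>0$ the point $x'=x+t(x-y)$ lies outside $S$ and satisfies
\begin{equation}\label{eq:near}
\|x'-y\|^p\le\dist(x',S)^p+c^p .
\end{equation}
Define $\nu=\mu+a(\delta_y-\delta_x)$ and $\eta=\mu+a(\delta_{x'}-\delta_x)$.

Consider a coupling of $\eta$ and $\nu$, and let $b\le a$ be the mass that it sends from $x'$ to $y$. The remaining mass $a-b$ at $x'$ goes to $S$. Since $\nu(\{y\})=\eta(\{y\})+a$, a mass of at least $a-b$ reaches $y$ from $S\setminus\{y\}$. By \eqref{eq:near} the cost is at least
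\[
b\|x'-y\|^p+(a-b)\big(\dist(x',S)^p+c^p\big)\geq a\|x'-y\|^p .
\]
Consequently
\[
d(\nu,\eta)\geq a^{1/p}\|y-x\|+a^{1/p}\|x-x'\|\geq d(\nu,\mu)+d(\mu,\eta).
\]
So $\nu\to\mu$, and moving the atom at $x$ to $y$ while leaving everything else in place is optimal between $\mu$ and $\nu$. Under this coupling, one part of the atom of $\nu$ at $y$ has moved and another part has not. Lemma \ref{lem:speed} shows that $\mu\not\to\nu$, so $c^p\le a\|x-y\|^p$. Letting $\|x-y\|$ tend to $\dist(x,S)$, we get $c^p\le a\dist(x,S)^p$.

Now fix $x_0\in\supp\mu$. By the last inequality, every other atom contributes at least $c^p$ to the finite integral $\int\|x-x_0\|^p\dd\mu(x)$. Hence there are finitely many atoms.
\end{proof}

Thus $r(\mu)>0$ characterises finitely supported measures, and $r(\mu)=\infty$ characterises Dirac measures. Since $d(\delta_x,\delta_y)=\|x-y\|$, Theorem \ref{thm:M} gives the following.

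\begin{corollary}\label{cor:Dirac}
If $X,Y$ are real Banach spaces and $\Phi\colon\Wp(X)\to\Wp(Y)$ is an isometry, then there is an affine isometry $\psi\colon X\to Y$ with $\Phi(\delta_x)=\delta_{\psi(x)}$ for all $x\in X$.
\end{corollary}

\subsection{Lifting an isometry to the powers of $X$}

A \emph{weight vector} is a tuple $a=(a_1,\dots,a_n)$ of positive numbers with sum $1$. Let $X_a$ be the space $X^n$ with the norm $\|\bx\|=(\sum_ia_i\|x_i\|^p)^{1/p}$. Let $X_a^\circ$ be the dense open set of tuples with distinct coordinates. The map
\[
q_a\colon X_a\to\Wp(X),\qquad q_a(\bx)=\sum_{i=1}^na_i\delta_{x_i},
\]
is $1$-Lipschitz. The next lemma describes the image of a small ball in purely metric terms.

\begin{lemma}\label{lem:chart}
Let $\bx\in X_a^\circ$, $\mu=q_a(\bx)$, $w=w(\mu)$ and $s=s(\mu)$. If $0<c\le\frac18w^{1/p}s$ and $0<\eps\le\frac12w^{1/p}c$, then $q_a$ maps the open ball $B(\bx,\eps)$ isometrically onto
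\[
\mathcal N(\mu,c,\eps):=\{\mu\}\cup\{\nu\colon\ d(\mu,\nu)<\eps,\ \ \nu\to\mu,\ \ r(\nu)\geq c\}.
\]
\end{lemma}

\begin{proof}
For $\bu\in B(\bx,\eps)$ we have $\|u_i-x_i\|<c/2\le s/16$ for all $i$. So if $\bu,\bv$ are in the ball, then $u_i$ is the coordinate of $\bu$ nearest to $v_i$. By the nearest point principle, $q_a$ preserves distances on the ball. Let $\bu\neq\bx$ be in the ball and $\nu=q_a(\bu)$. The measure $q_a(2\bx-\bu)$ shows that $\nu\to\mu$. Since $w(\nu)=w$ and $s(\nu)\geq s/2$, Proposition \ref{prop:r}(i) gives $r(\nu)\geq c$.

Conversely, let $\nu\neq\mu$ belong to $\mathcal N(\mu,c,\eps)$, and let $(\zeta,\xi)$ be an optimal coupling of $\nu$ and $\mu$. By Lemma \ref{lem:speed}, $\|\zeta-x_i\|<c/2$ on $\{\xi=x_i\}$. By Proposition \ref{prop:r}(ii), an open ball of radius $c/2$ contains at most one point of $\supp\nu$. Hence $\zeta$ almost surely equals a constant $u_i$ on $\{\xi=x_i\}$. This means that $\nu=q_a(\bu)$ and $\|\bu-\bx\|=d(\mu,\nu)<\eps$.
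\end{proof}

Permutations act on tuples and on weight vectors by permuting the coordinates.

\begin{lemma}\label{lem:unique}
Let $T\colon X_a\to X_b$ and $T'\colon X_a\to X_{b'}$ be affine homeomorphisms such that $q_bT=q_{b'}T'$ on a non-empty open set. Then $b'=\sigma b$ and $T'=\sigma T$ for some permutation $\sigma$.
\end{lemma}

\begin{proof}
The open set contains a point $\bu$ with $T\bu\in X_b^\circ$ and $T'\bu\in X_{b'}^\circ$. After a permutation we have $b=b'$ and $T\bu=T'\bu$. Since $q_b$ is injective near $T\bu$, the affine maps $T$ and $T'$ agree near $\bu$, hence everywhere.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\dim X\geq2$, let $\Phi$ be an isometry of $\Wp(X)$, and let $a$ be a weight vector. Then there are a weight vector $b$ of the same length and an affine isometry $T\colon X_a\to X_b$ such that $\Phi q_a=q_bT$ on $X_a$.
\end{proposition}

\begin{proof}
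Call $(b,T)$ a \emph{lift of $\Phi$ at $\bx\in X_a^\circ$} if $T\colon X_a\to X_b$ is an affine isometry, $T\bx\in X_b^\circ$, and $\Phi q_a=q_bT$ near $\bx$. For now $b$ may have any length.

A lift exists at every $\bx\in X_a^\circ$. Indeed, let $\mu=q_a(\bx)$. By Proposition \ref{prop:r} the measure $\Phi(\mu)$ is finitely supported, say $\Phi(\mu)=q_b(\by)$ with $\by\in X_b^\circ$. Choose $c$ and $\eps$ so that Lemma \ref{lem:chart} applies to both $\mu$ and $\Phi(\mu)$. Since $\Phi$ maps $\mathcal N(\mu,c,\eps)$ onto $\mathcal N(\Phi(\mu),c,\eps)$, it induces an isometry of $B(\bx,\eps)$ onto $B(\by,\eps)$. Theorem \ref{thm:M} extends this isometry to the required $T$.

A lift at $\bx$ is also a lift at all nearby points, and it is unique up to a permutation by Lemma \ref{lem:unique}. The set $X_a^\circ$ is connected: as $\dim X\geq2$, the complement of a finite subset of $X$ is path connected, so we can move the coordinates one at a time. Hence a single pair $(b,T)$ is a lift at every point of $X_a^\circ$. Thus $T(X_a^\circ)\subset X_b^\circ$, and $\Phi q_a=q_bT$ on $X_a$ by continuity.

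Next let $\by\in X_b^\circ$, and let $(a',T')$ be a lift of $\Phi^{-1}$ at $\by$. Near $\by$ we have $q_aT^{-1}=\Phi^{-1}q_b=q_{a'}T'$. By Lemma \ref{lem:unique}, $T^{-1}\by$ is a permutation of $T'\by$, so it has distinct coordinates. Therefore $T(X_a^\circ)=X_b^\circ$.

Let $n$ and $k$ be the lengths of $a$ and $b$. We have shown that $T$ maps the union of the $\binom n2$ subspaces $\{x_i=x_j\}$ of $X_a$ onto the union of the $\binom k2$ corresponding subspaces of $X_b$. A real affine space is not a finite union of proper affine subspaces. So $T$ maps each subspace of the first family into one of the second, and $T^{-1}$ does the converse. There are no proper inclusions within either family, so $T$ induces a bijection between the two families. Hence $k=n$.
\end{proof}

\begin{proposition}\label{prop:A}
Let $\dim X\geq2$, and let $\Phi$ be an isometry of $\Wp(X)$ that fixes every Dirac measure. Then $\Phi=\Phi_A$ for a linear isometry $A$ of $X$. Moreover, for every $h$ in the range of $\id-A$,
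\begin{equation}\label{eq:affine}
z\mapsto\|z+h\|^p-\|z\|^p\quad\text{is an affine function on }X .
\end{equation}
\end{proposition}

\begin{proof}
Let $n\geq4$ be a power of $2$, let $a=(\frac1n,\dots,\frac1n)$, and take $(b,T)$ from Proposition \ref{prop:lift}. For $\sigma\in S_n$ we have $q_a\sigma=q_a$, hence $q_bT\sigma=q_bT$. By Lemma \ref{lem:unique}, $T\sigma T^{-1}$ is a permutation that fixes $b$. The map $\sigma\mapsto T\sigma T^{-1}$ is an injective homomorphism of $S_n$ into itself, so it is an automorphism. In particular every permutation fixes $b$, so $b=a$. Since $n\neq6$, every automorphism of $S_n$ is inner. After composing $T$ with a permutation, we may therefore assume that $T$ commutes with $S_n$.

As $\Phi$ fixes the Dirac measures, $T$ fixes the constant tuples; in particular $T$ is linear. View $T$ as an $n\times n$ matrix of bounded operators on $X$. Because it commutes with $S_n$, all its diagonal entries are equal, and so are all its off-diagonal entries. Therefore
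\[
(T\bx)_i=\bar x+A_n(x_i-\bar x),\qquad \bar x=\frac1n\sum_jx_j ,
\]
for a bounded operator $A_n$, which is bijective because $T$ is. So $\Phi=\Phi_{A_n}$ on $q_a(X^n)$. In particular,
\begin{equation}\label{eq:test}
\Phi\big(\tfrac14\delta_{3x}+\tfrac34\delta_{-x}\big)=\tfrac14\delta_{3A_nx}+\tfrac34\delta_{-A_nx}\qquad(x\in X),
\end{equation}
which shows that $A:=A_n$ does not depend on $n$. Finitely supported measures with dyadic weights are dense, and $\Phi_A$ is Lipschitz. Hence $\Phi=\Phi_A$.

For $v\in X$ define $g_v(z)=\|v+Az\|^p-\|v+z\|^p$. If $m(\mu)=0$, then
\[
\int g_v\dd\mu=d(\Phi(\mu),\delta_{-v})^p-d(\mu,\delta_{-v})^p=0 .
\]
The choices $\mu=\frac12(\delta_z+\delta_{-z})$ and $\mu=\frac13(\delta_z+\delta_{z'}+\delta_{-z-z'})$ show that $g_v$ is odd and additive. Being continuous, it is linear. The function $g_0$ is also even, so it vanishes, and $A$ is an isometry. Consequently, for each $u\in X$ the function $g_{Au}(z)=\|u+z\|^p-\|Au+z\|^p$ is linear in $z$. Replacing $z$ by $z-Au$ gives \eqref{eq:affine} for $h=u-Au$.
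\end{proof}

\subsection{The case $p\ne2$ -- isometric rigidity}

\begin{theorem}\label{thm:not2}
Let $X,Y$ be real Banach spaces with $\dim X\geq2$, and let $1<p<\infty$, $p\neq2$. Then every isometry $\Phi\colon\Wp(X)\to\Wp(Y)$ equals $\psi_\#$ for an affine isometry $\psi\colon X\to Y$.
\end{theorem}

\begin{proof}
Take $\psi$ from Corollary \ref{cor:Dirac}. By Proposition \ref{prop:A}, $\psi_\#^{-1}\circ\Phi=\Phi_A$. If some $h\neq0$ satisfied \eqref{eq:affine}, then the substitution $z=th$ would show that $(t+1)^p-t^p$ is affine for $t>0$. Its second derivative is $p(p-1)\big((t+1)^{p-2}-t^{p-2}\big)$, which is not zero. Hence $A=\id$.
\end{proof}

\subsection{The case $p=2$ -- rotations in the Hilbert part}

For $p=2$, condition \eqref{eq:affine} describes the Hilbert part of $X$. The decomposition in the next lemma is known, see \cite{AG}. The lemma after it is the observation behind the examples in \cite{K,GTV2,CGKS}. Both are proved in the Appendix.

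\begin{lemma}\label{lem:H}
Let $H$ be the set of all $h\in X$ for which $z\mapsto\|z+h\|^2-\|z\|^2$ is affine. Then $H$ is a closed subspace of $X$ and a Hilbert space. There is a closed subspace $Z$ such that $X=H\oplus_2Z$ and every linear isometry of $X$ maps $H$ onto $H$ and $Z$ onto $Z$. Every Hilbert $\ell_2$-summand of $X$ is contained in $H$.
\end{lemma}

\begin{lemma}\label{lem:rot}
For every $R\in O(H)$, the map $\Phi_{R\oplus\id_Z}$ is an isometry of $\Wt(X)$.
\end{lemma}

\begin{theorem}\label{thm:2}
Let $X,Y$ be real Banach spaces with $\dim X\geq2$. The isometries $\Wt(X)\to\Wt(Y)$ are exactly the maps $\psi_\#\circ\Phi_{R\oplus\id_Z}$, where $\psi\colon X\to Y$ is an affine isometry and $R\in O(H)$. The pair $(\psi,R)$ is unique, and
\[
\isom(\Wt(X))\cong O(H)\rtimes\isom(X).
\]
\end{theorem}

\begin{proof}
These maps are isometries by Lemma \ref{lem:rot}. Conversely, let $\Phi$ be an isometry. Corollary \ref{cor:Dirac} and Proposition \ref{prop:A} give $\Phi=\psi_\#\circ\Phi_A$, where $A$ is a linear isometry and $\id-A$ has range in $H$. For $z\in Z$ we get $z-Az\in H\cap Z=\{0\}$. Thus $A=R\oplus\id_Z$ with $R=A|_H\in O(H)$.

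The images of the Dirac measures determine $\psi$, and then \eqref{eq:test} determines $R$. For $Y=X$, the homomorphism $\Phi\mapsto\psi$ has the right inverse $\psi\mapsto\psi_\#$, and its kernel is $\{\Phi_{R\oplus\id_Z}\colon R\in O(H)\}\cong O(H)$.
\end{proof}

For example, let $X$ be $c_0$, or $\ell_q$ or $\ell_q^n$ with $n\geq2$, $1\le q\le\infty$ and $q\neq2$. The subspace $H$ is invariant under sign changes and permutations of the coordinates. If it were non-zero, it would contain the first two unit vectors, which span a non-Euclidean plane. So $H=\{0\}$, and $\Wp(X)$ is rigid for $p=2$ as well.

\section{Isometric rigidity for $0<p\le1$ and for a general class of metric spaces}\label{s:p=1}

In this section $(X,\rho)$ and $Y$ are complete metric spaces, and $d$ is the $1$-Wasserstein distance. We write
\[
I(x,y)=\{z\in X\colon\rho(x,z)+\rho(z,y)=\rho(x,y)\}.
\]
Three points form a \emph{non-degenerate triangle} if all three triangle inequalities between them are strict.

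\begin{definition}[Good pair]
A pair $(x,y)$ of distinct points is \emph{good} if $I(x,y)=\{x,y\}$, or if there is an $s\in X$ such that $x,y,s$ form a non-degenerate triangle.
\end{definition}

Two measures usually have many metric midpoints. We single out their arithmetic mean by a stronger condition.

\begin{definition}[Convex midpoint]
A measure $\mu\in\Wo(X)$ is a \emph{convex midpoint} of $\nu_0,\nu_1\in\Wo(X)$ if
\[
d(\eta,\mu)\le\tfrac12d(\eta,\nu_0)+\tfrac12d(\eta,\nu_1)\qquad\text{for all }\eta\in\Wo(X).
\]
\end{definition}

Isometries preserve this notion. By \eqref{eq:KR}, the mean $\frac12(\nu_0+\nu_1)$ is always a convex midpoint.

\begin{lemma}\label{lem:mid}
Let $x\neq y$ and $0<\eps\le1$. Let $\omega$ be a finitely supported non-negative measure of total mass $1-\eps$ that vanishes on $I(x,y)\setminus\{x,y\}$. Assume that $I(x,y)=\{x,y\}$, or that $\omega(\{s\})\geq\eps$ for some $s$ such that $x,y,s$ form a non-degenerate triangle. Then the mean $\bar\nu$ of
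\[
\nu_0=\omega+\eps\delta_x\qquad\text{and}\qquad\nu_1=\omega+\eps\delta_y
\]
is their only convex midpoint.
\end{lemma}

\begin{proof}
Write $I=I(x,y)$, $L=\rho(x,y)$, $\alpha=\rho(x,\cdot)$ and $\beta=\rho(y,\cdot)$. Let $\mu$ be a convex midpoint, and put $\sigma=\mu-\bar\nu$.

We first show that $\sigma$ is concentrated on $I$. We use the function $f=L\alpha/(\alpha+\beta)$, which comes from the work of Ivakhno, Kadets and Werner \cite{IKW}. For $u,v\in X$,
\[
|f(v)-f(u)|=L\,\frac{\big|(\alpha(v)-\alpha(u))\beta(u)+\alpha(u)(\beta(u)-\beta(v))\big|}{(\alpha(u)+\beta(u))(\alpha(v)+\beta(v))}\le\frac{L\,\rho(u,v)}{\alpha(v)+\beta(v)} ,
\]
and the same bound holds with $u$ and $v$ exchanged. So $f$ is $1$-Lipschitz, and $|f(v)-f(u)|=\rho(u,v)>0$ forces $u,v\in I$.

The tests $\eta=\nu_0$ and $\eta=\nu_1$ give $d(\mu,\nu_i)\le\eps L/2$ for $i=0,1$. Since $f(x)=0$ and $f(y)=L$,
\[
\eps L=\int f\dd(\mu-\nu_0)+\int f\dd(\nu_1-\mu)\le d(\mu,\nu_0)+d(\nu_1,\mu)\le\eps L .
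\]
Hence $\int f\dd(\mu-\nu_0)=d(\mu,\nu_0)=\eps L/2$. For an optimal coupling $(\xi,\zeta)$ of $\nu_0$ and $\mu$, this implies $f(\zeta)-f(\xi)=\rho(\xi,\zeta)$ almost surely. So the coupling moves mass only within $I$, and $\mu=\nu_0=\bar\nu$ outside $I$.

We also have $\int f\dd(\bar\nu-\nu_0)=\eps L/2$, and $f=\alpha$ on $I$. Since $\bar\nu$ vanishes on $I\setminus\{x,y\}$, we conclude that
\begin{equation}\label{eq:sigma}
\sigma(I)=0,\qquad\int_I\alpha\dd\sigma=0,\qquad\sigma\geq0\ \text{ on }I\setminus\{x,y\}.
\end{equation}
By the first two relations, $\sigma=0$ will follow once we know that $\sigma$ is concentrated on $\{x,y\}$. If $I=\{x,y\}$, we are done.

Otherwise, take $s$ as in the statement and define
\[
\eta=\omega+\eps(\delta_x+\delta_y-\delta_s)\in\Wo(X),\qquad g=\min\{\alpha-\alpha(s),\ \beta-\beta(s)\}.
\]
The function $g$ is $1$-Lipschitz, with $g(s)=0$, $g(x)=-\rho(s,x)$ and $g(y)=-\rho(s,y)$. Since $\nu_0-\eta=\eps(\delta_s-\delta_y)$ and $\nu_1-\eta=\eps(\delta_s-\delta_x)$, we have $d(\eta,\nu_i)=\int g\dd(\nu_i-\eta)$ for both $i=0$ and $i=1$. Therefore
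\[
\int g\dd(\mu-\eta)\le d(\eta,\mu)\le\tfrac12d(\eta,\nu_0)+\tfrac12d(\eta,\nu_1)=\int g\dd(\bar\nu-\eta),
\]
that is, $\int_Ig\dd\sigma\le0$.

On $I$ we have $g=G\circ\alpha$, where $G(t)=\min\{t-\alpha(s),\,L-t-\beta(s)\}$. The concave function $G$ has its corner at $\frac12(L+\alpha(s)-\beta(s))$, which lies in $(0,L)$ because the triangle is non-degenerate. Let $\ell$ be the affine function that agrees with $G$ at $0$ and $L$. Then $(G-\ell)\circ\alpha$ vanishes at $x$ and $y$, and is strictly positive on the rest of $I$. By \eqref{eq:sigma}, its integral against $\sigma$ equals $\int_Ig\dd\sigma\le0$. As $\sigma\geq0$ on $I\setminus\{x,y\}$, it must vanish there.
\end{proof}

\begin{lemma}\label{lem:segment}
Let $\Phi\colon\Wo(X)\to\Wo(Y)$ be an isometry, let $(x,y)$ be a good pair, and let $0<c\le1$. Let $\omega$ be a finitely supported non-negative measure of total mass $1-c$ that vanishes on $I(x,y)\setminus\{x,y\}$. Then $\Phi$ is affine on the segment
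\[
\gamma(t)=\omega+(c-t)\delta_x+t\delta_y\qquad(0\le t\le c).
\]
\end{lemma}

\begin{proof}
If $I(x,y)\neq\{x,y\}$, choose $s$ such that $x,y,s$ form a non-degenerate triangle, and note that $s\notin I(x,y)$. In this case we may assume that $\omega(\{s\})>0$, since we can replace $\gamma$ by $(1-\lambda)\gamma+\lambda\delta_s$ and let $\lambda\downarrow0$ at the end.

For $0\le t_0<t_1\le c$ with $\eps=t_1-t_0$ small enough, Lemma \ref{lem:mid} applies to
\[
\gamma(t_0)=\omega'+\eps\delta_x,\qquad\gamma(t_1)=\omega'+\eps\delta_y,\qquad\text{where }\ \omega'=\omega+(c-t_1)\delta_x+t_0\delta_y .
\]
The mean of $\Phi(\gamma(t_0))$ and $\Phi(\gamma(t_1))$ is a convex midpoint of these two measures. Its preimage under $\Phi$ is thus a convex midpoint of $\gamma(t_0)$ and $\gamma(t_1)$, and so equals $\gamma(\frac{t_0+t_1}2)$. Hence, for every Lipschitz function $f$ on $Y$, the continuous function $t\mapsto\int f\dd\Phi(\gamma(t))$ satisfies Jensen's midpoint equation locally. It is therefore affine. Lipschitz functions separate measures, and the lemma follows.
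\end{proof}

The final step is an induction on the number of atoms, as in \cite[Theorem 4.6]{GTV2}. Here we do not need to know in advance that Dirac measures are preserved.

\begin{theorem}\label{thm:W1}
Let $X$ and $Y$ be complete metric spaces. Assume that every pair of distinct points of $X$ is a limit of good pairs. Then every isometry $\Phi\colon\Wo(X)\to\Wo(Y)$ equals $\psi_\#$ for an isometry $\psi\colon X\to Y$.
\end{theorem}

\begin{proof}
We prove by induction on $n$ that
\begin{equation}\label{eq:bary}
\Phi\Big(\sum_{i=1}^na_i\delta_{x_i}\Big)=\sum_{i=1}^na_i\Phi(\delta_{x_i})
\end{equation}
for all weight vectors $a$ and all distinct points $x_1,\dots,x_n$. This is trivial for $n=1$. For $n\geq2$, label the points so that $\rho(x_1,x_2)$ is the smallest distance between two of them. Then
\[
\rho(x_1,x_j)+\rho(x_j,x_2)>\rho(x_1,x_2)\qquad(j\geq3).
\]
These inequalities persist under small perturbations of $(x_1,x_2)$, and both sides of \eqref{eq:bary} are continuous in $(x_1,x_2)$. So we may assume that $(x_1,x_2)$ is good and that $x_j\notin I(x_1,x_2)$ for $j\geq3$.

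Now keep $a_1+a_2$ and $a_3,\dots,a_n$ fixed, and let $a_2$ vary in $[0,a_1+a_2]$. Both sides of \eqref{eq:bary} are affine in $a_2$, the left side by Lemma \ref{lem:segment}. They agree at the two endpoints by the induction hypothesis. This proves \eqref{eq:bary}.

By density, $\Phi$ is an affine bijection between the convex sets $\Wo(X)$ and $\Wo(Y)$. It therefore maps the extreme points of the first set onto those of the second, and these are the Dirac measures. The formula $\Phi(\delta_x)=\delta_{\psi(x)}$ defines an isometry $\psi\colon X\to Y$. By \eqref{eq:bary} and density, $\Phi=\psi_\#$.
\end{proof}

\begin{corollary}\label{cor:geod}
The conclusion of Theorem \ref{thm:W1} holds if $X$ is a complete geodesic space in which every geodesic segment has empty interior. In particular, it holds for complete connected Riemannian manifolds of dimension at least two, and for closed convex subsets of Banach spaces that are not contained in a line.
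\end{corollary}

\begin{proof}
Let $x\neq y$ and $L=\rho(x,y)$, and let $\gamma\colon[0,L]\to X$ be a unit speed geodesic from $y$ to $x$. Given $0<\eps<L/4$, choose a point $s$ outside the image of $\gamma$ with $\rho(s,\gamma(L-\eps))<\eps$. Then $t:=\rho(s,y)$ lies in $(L-2\eps,L)$. The point $x'=\gamma(t)$ satisfies $\rho(x,x')<2\eps$ and $0<\rho(s,x')<2\eps<2t$. The triangle $x',y,s$ has sides $t$, $t$ and $\rho(s,x')$, so it is non-degenerate. Thus $(x',y)$ is a good pair close to $(x,y)$.

In the listed examples every non-empty open set contains a simple closed curve, so it cannot lie in a geodesic segment.
\end{proof}

\begin{proof}[Proof of the Main Result]
The case $p>1$ is given by Theorems \ref{thm:not2} and \ref{thm:2}, and the case $p=1$ by Corollary \ref{cor:geod}. For $p<1$, the space $\Wp(X)$ is the $1$-Wasserstein space of the metric $\|x-y\|^p$. For this metric $I(x,y)=\{x,y\}$ for all $x,y$, so Theorem \ref{thm:W1} applies. In the last two cases $\psi$ preserves the norm distance, so it is affine by Theorem \ref{thm:M}.
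\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{thm:W1} cannot be omitted, because $\Wo([0,1])$ is not rigid. It is not necessary either, because $\Wo(\R)$ is rigid. Both facts are proved in \cite{GTV1}. We do not know whether compact intervals are the only complete metric spaces whose $1$-Wasserstein space is not rigid.
\end{remark}

\begin{remark}
By Corollary \ref{cor:geod}, the $1$-Wasserstein space over the square $[0,1]^2$ with the $\ell_1$ metric is rigid. This disagrees with Theorem 1.1 and Example 2.3 of the preprint \cite{BSTV1}. The map proposed there applies the flip of $\Wo([0,1])$, which sends $\delta_t$ to $t\delta_0+(1-t)\delta_1$, to each horizontal fibre. That map does not preserve distances. For $0<h<1$, the measures
\[
\tfrac12\big(\delta_{(0,0)}+\delta_{(1,h)}\big)\qquad\text{and}\qquad\tfrac12\big(\delta_{(1/2,0)}+\delta_{(1/2,h)}\big)
\]
are at distance $1/2$. Their images are $\frac12(\delta_{(1,0)}+\delta_{(0,h)})$ and the uniform measure on $\{0,1\}\times\{0,h\}$, which are at distance $h/2$.
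\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:H}]
A vector $h$ belongs to $H$ if and only if there is a continuous linear functional $f_h$ such that
\begin{equation}\label{eq:fh}
\|z+h\|^2=\|z\|^2+2f_h(z)+\|h\|^2\qquad(z\in X).
\end{equation}
Let $h,k\in H$ and $t\neq0$. Replacing $z$ by $z/t$ shows that $th\in H$ and $f_{th}=tf_h$. Applying \eqref{eq:fh} twice shows that $h+k\in H$ and $f_{h+k}=f_h+f_k$. Pointwise limits of affine functions are affine, so $H$ is a closed subspace. The bilinear form $\langle h,k\rangle=f_h(k)$ on $H$ is symmetric by \eqref{eq:fh}, and $\langle h,h\rangle=\|h\|^2$. Hence $H$ is a Hilbert space.

Put $Z=\bigcap_{h\in H}\ker f_h$, so that $H\cap Z=\{0\}$. For $x\in X$, the functional $h\mapsto f_h(x)$ on $H$ is linear, and it is continuous by \eqref{eq:fh}. So there is a $k\in H$ with $f_h(x)=f_h(k)$ for all $h\in H$, that is, $x-k\in Z$. Together with \eqref{eq:fh}, this gives $X=H\oplus_2Z$.

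If $A$ is a linear isometry of $X$ and $h\in H$, then $Ah\in H$ and $f_{Ah}\circ A=f_h$. The same holds for $A^{-1}$, so $AH=H$ and $AZ=Z$. Finally, suppose that $X=H'\oplus_2Z'$ with $H'$ a Hilbert space, and let $P$ be the projection onto $H'$ along $Z'$. Then every $h\in H'$ satisfies \eqref{eq:fh} with $f_h(z)=\langle Pz,h\rangle$. Thus $H'\subset H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rot}]
Write $A=R\oplus\id_Z$. Let $(\xi,\zeta)$ be a coupling of $\mu$ and $\nu$, and decompose $\xi-\zeta=U+V$ with $U\in H$ and $V\in Z$. The random vectors $m(\mu)+A(\xi-m(\mu))$ and $m(\nu)+A(\zeta-m(\nu))$ form a coupling of $\Phi_A(\mu)$ and $\Phi_A(\nu)$. Their difference is $\E U+R(U-\E U)+V$, whose second moment equals
\[
\|\E U\|^2+\E\|U-\E U\|^2+\E\|V\|^2=\E\|\xi-\zeta\|^2 .
\]
So $\Phi_A$ is $1$-Lipschitz. It preserves barycenters, so its inverse is $\Phi_{A^{-1}}$, which is $1$-Lipschitz for the same reason.
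\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A. Aizpuru and F. J. Garc\'ia-Pacheco, \emph{$L^2$-summand vectors in Banach spaces}, Proc. Amer. Math. Soc. 134 (2006), 2109--2115.

\bibitem{BKTV} Z. M. Balogh, G. Kiss, T. Titkos and D. Virosztek, \emph{Isometric rigidity of the Wasserstein space over the plane with the maximum metric}, arXiv:2411.07051.

\bibitem{BSTV1} Z. M. Balogh, E. Str\"oher, T. Titkos and D. Virosztek, \emph{Rigid and flexible Wasserstein spaces}, arXiv:2502.09364.

\bibitem{BSTV2} Z. M. Balogh, E. Str\"oher, T. Titkos and D. Virosztek, \emph{Wasserstein rigidity over $\R^n$ with smooth norms}, arXiv:2511.03640.

\bibitem{BTV} Z. M. Balogh, T. Titkos and D. Virosztek, \emph{Isometric rigidity of the Wasserstein space $\Wo(\mathbf G)$ over Carnot groups}, arXiv:2305.05492.

\bibitem{CGKS} M. Che, F. Galaz-Garc\'ia, M. Kerin and J. Santos-Rodr\'iguez, \emph{Isometric rigidity of metric constructions with respect to Wasserstein spaces}, arXiv:2410.14648.

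\bibitem{GTV1} Gy. P. Geh\'er, T. Titkos and D. Virosztek, \emph{Isometric study of Wasserstein spaces -- the real line}, Trans. Amer. Math. Soc. 373 (2020), 5855--5883.

\bibitem{GTV2} Gy. P. Geh\'er, T. Titkos and D. Virosztek, \emph{The isometry group of Wasserstein spaces: the Hilbertian case}, J. London Math. Soc. 106 (2022), 3865--3894; arXiv:2102.02037.

\bibitem{IKW} Y. Ivakhno, V. Kadets and D. Werner, \emph{The Daugavet property for spaces of Lipschitz functions}, Math. Scand. 101 (2007), 261--279.

\bibitem{K} B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Euclidean spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 297--323.

\bibitem{L} D. Lenze, \emph{Rigidity of Wasserstein spaces over Riemannian manifolds}, arXiv:2606.21986.

\bibitem{M} P. Mankiewicz, \emph{On extension of isometries in normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 20 (1972), 367--371.

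\bibitem{V1} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.

\bibitem{V2} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
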